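\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\d{\mathrm{d}}
\def\i{\mathrm{i}}
\def\e{\mathrm{e}}
\def\P{\mathcal{P}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\O{\mathcal{O}}

\title{\bf Bubble wall friction in scalar theories\\ at two loops and to all leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the friction on an ultrarelativistic bubble wall in an arbitrary renormalisable
theory of scalar fields. Condensate-particle vertices are known to add a non-local term to
the equation of motion of the wall, and a friction that grows logarithmically with its
Lorentz factor $\gamma_w$. So far, only the dissipative part of this term has been evaluated,
with constant masses. We obtain the complete two-loop equation of motion in closed form. It
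includes real and virtual processes, all statistical factors, and the condensate dependence
of the masses to all orders. The only non-local thermal term that survives is a universal
logarithmic memory kernel. We then sum the leading logarithms of $\gamma_w$ at all loop
orders. They obey a non-linear evolution equation, which we solve for the $O(n)$ model. For
non-negative quartic couplings, the resummed friction is bounded by the B\"odeker--Moore
pressure with the couplings evaluated at $\mu^2=\gamma_wT/L_w$, where $L_w$ is the wall width.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A first-order phase transition in the early universe can leave behind a background of
gravitational waves~\cite{Witten} and can supply the departure from equilibrium needed for
baryogenesis~\cite{KRS}. Predictions for both depend on how fast the bubble walls move. For
a strong transition, the first question is whether the wall runs away, that is, whether its
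Lorentz factor $\gamma_w$ keeps growing until the bubbles collide. This is decided by the
friction at large $\gamma_w$.

At leading order, B\"odeker and Moore~\cite{BM1} found that the friction saturates at
\begin{equation}
\label{eq:BM}
\P_{\rm BM}=\sum_a N_a\,\Delta m_a^2\,,\qquad
N_a=\int_{\mathbf p,a}f_a\equiv\int\frac{\d^3\mathbf p}{(2\pi)^3\,2E_a}\,f_a(\mathbf p)\,.
\end{equation}
Here $f_a$ is the distribution of species $a$ ahead of the wall, $\Delta m_a^2$ is its gain
in squared mass, and $N_a=T^2/24$ for a light scalar. If gauge bosons gain mass at the wall,
transition radiation adds a term linear in $\gamma_w$~\cite{BM2,GJS,ABPV}. Otherwise
Eq.~\eqref{eq:BM} remains the standard test for runaway, see e.g.~\cite{CT}. Its two-loop
correction was left open in Ref.~\cite{BM1}.

Part of that correction has since been found. Heavy particles produced at the wall add to
the friction~\cite{AV}, and for pair production the addition grows
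logarithmically~\cite{Ai}. Ai, Carosi, Garbrecht, Tamarit and Vanvlasselaer~\cite{ACGTV},
whose work is the closest to ours, traced it to a non-local self-energy that is absent from
the usual equation of motion (EoM) of the condensate~\cite{MP}. For an interaction
$g\Phi^2\chi^2/4$ with heavy $\chi$, and a tanh wall of height $v_b$ and width $L_w$, they
obtained
\begin{equation}
\label{eq:old}
\P_{\phi\to\chi\chi}\approx\frac{g^2v_b^2}{32\pi^2}\,\frac{T^2}{24}\,
\ln\frac{\gamma_wT}{2\pi L_wm_\chi^2}\,,
\end{equation}
with the constant under the logarithm adjusted to a numerical evaluation. A related
Kadanoff--Baym framework was developed in Ref.~\cite{RZ}.

Equation~\eqref{eq:old} is one cut of one diagram, computed with constant masses. It does
not give the total friction at its own order, in particular when the produced particles are
light or the masses change substantially. It also receives corrections of order one when
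$\ln\gamma_w$ compensates the coupling. We address both problems for an arbitrary
renormalisable scalar theory, with the following results.
\begin{itemize}
\item[(1)] The complete two-loop EoM of an ultrarelativistic wall is Eq.~\eqref{eq:eom}, and
the pressure is Eq.~\eqref{eq:Pnet}. Both hold to all orders in the condensate.
\item[(2)] As special cases, we obtain the constant in Eq.~\eqref{eq:old} analytically, and a
closed form for the friction from $\phi\leftrightarrow\phi\phi$, which Ref.~\cite{ACGTV} left
as a phase-space integral.
\item[(3)] The leading logarithms at all loop orders are summed by
Eqs.~\eqref{eq:PLL} and~\eqref{eq:evol}. They obey the bound~\eqref{eq:Pbound}, and the
solution for the $O(n)$ model is Eq.~\eqref{eq:R}.
\end{itemize}
Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
\textit{Friction from vertices at large $\gamma_w$} & Refs.~\cite{Ai,ACGTV} & This work\\
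\hline\hline
Two-loop terms evaluated & dissipative part & all\\
Masses in $1\leftrightarrow2$ processes & constant & $\varphi$-dependent\\
Light particles, inverse processes & integral formula & closed form\\
Constant under the logarithm & fitted & analytic\\
Higher loops & not included & all leading logarithms\\
\hline
\end{tabular}
\caption{What was known about the friction from condensate-particle vertices, and what is
added here.}
\label{tab}
\end{table}

A word on methods is in order. We borrow the forward-scattering form of thermal
corrections~\cite{Barton,CH}, the first-order propagators of jet-quenching
theory~\cite{Zakharov}, and the infrared evolution equations of Kirschner and
Lipatov~\cite{KL}. High-energy ladder sums in $\phi^4$ theory at fixed coupling go back to
Refs.~\cite{Sawyer,NR}, and running couplings were included for $\phi^3$ theory in
Ref.~\cite{Lovelace}. Our derivations are perturbative. They identify and estimate the
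momentum regions of Feynman diagrams in the usual way, and we do not claim mathematical
control of the full perturbation series.

In Section~\ref{sec:setup} we set up the problem and show what the dissipative formula
leaves out. Section~\ref{sec:two} contains the two-loop calculation and
Section~\ref{sec:LL} the resummation. We conclude in Section~\ref{sec:conc}. Two appendices
collect elementary integrals, the solution of the evolution equation and an independent
check of it.

\section{Incompleteness of the dissipative friction formula}
\label{sec:setup}

Consider real scalars $\Phi_i$ with $\mathcal L=\frac12(\partial\Phi_i)^2-V(\Phi)$, where $V$
is a polynomial of degree at most four. Subscripts on $V$ denote derivatives, and we write
$h_{abc}(\varphi)=V_{abc}(\varphi)$ and $\lambda_{abcd}=V_{abcd}$. Repeated indices are
summed, but sums over the label of $N_a$ or $f_a$ are shown explicitly. We use the
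$\overline{\rm MS}$ scheme at the scale $\mu$.

We work in the rest frame of a planar wall. The plasma arrives from $z=+\infty$ (upstream),
where it is in equilibrium at temperature $T$. The condensate $\varphi=\langle\Phi\rangle$
goes from $\varphi_s$ at $z=+\infty$ to $\varphi_b$ at $z=-\infty$, and we define
$\delta\varphi=\varphi-\varphi_s$ and $\Delta\varphi=\varphi_b-\varphi_s$. With
$\Phi=\varphi+\eta$, the exact EoM is $-\varphi_i''+\F_i=0$, where, up to counterterms,
\begin{equation}
\label{eq:force}
\F_i(z)=V_i(\varphi)+\frac12h_{iab}(\varphi)\langle\eta_a\eta_b\rangle
+\frac16\lambda_{iabc}\langle\eta_a\eta_b\eta_c\rangle\,.
\end{equation}
The net pressure on the wall is
\begin{equation}
\label{eq:Pdef}
\P_{\rm net}=\int\d z\,\varphi_i'\,\F_i\equiv\Delta V-\P_{\rm friction}\,,
\end{equation}
where $\Delta V$ is the zero-temperature driving pressure. It vanishes for a stationary wall.

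Loops are counted by taking $\lambda\to0$ at fixed masses, so that $h^2\sim\lambda m^2$.
We resum the upstream thermal mass by using the mass matrix
\begin{equation}
\label{eq:mass}
\M^2_{ab}(z)=V_{ab}(\varphi(z))+m^2_{T,ab}\,,\qquad
m^2_{T,ab}=\sum_c\lambda_{abcc}N_c\,,
\end{equation}
in the propagators and treating $-m_T^2$ as a vertex. The basis is chosen such that
$\M^2(+\infty)={\rm diag}(m_a^2)$, and these are the masses in $f_a$ and $N_a$. We make three
assumptions.
\begin{itemize}
\item[(i)] As in Ref.~\cite{ACGTV}, the profile is prescribed. It is smooth and approaches
its limits exponentially on a scale $L_w$.
\item[(ii)] The upstream masses are positive, and $m_a<m_b+m_c$ in every channel that is
allowed by the symmetries and in which $a$ is present in the plasma.
\item[(iii)] Fluctuations about the profile have a stable vacuum. If they do not, our
equations are to be read order by order in $\delta\varphi$.
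\end{itemize}

Suppose first that a term in $\F_i$ is linear in $\delta\varphi$, with a
translation-invariant retarded kernel. Its Fourier transform $\widetilde\pi_{ij}(q)$ is
symmetric and satisfies $\widetilde\pi(-q)=\widetilde\pi(q)^*$. We use the convention
$\widetilde u(q)=\int\d z\,\e^{-\i qz}u(z)$. Since $\delta\varphi$ vanishes upstream, its
transform is $\widetilde{\varphi'}(q)/[\i(q+\i0)]$. The friction from this term is therefore
\begin{align}
\label{eq:split}
\P[\widetilde\pi]&=\int\frac{\d q}{2\pi}\,\frac{\i}{q+\i0}\,
\widetilde{\varphi'_i}(-q)\,\widetilde\pi_{ij}(q)\,\widetilde{\varphi'_j}(q)\notag\\
&=\underbrace{\frac12\Delta\varphi_i\Delta\varphi_j\,\widetilde\pi_{ij}(0)}_{\rm static}\;
\underbrace{-\int\frac{\d q}{2\pi}\,\widetilde{\varphi'_i}(-q)\,\widetilde{\varphi'_j}(q)\,
\frac{{\rm Im}\,\widetilde\pi_{ij}(q)}{q}}_{\rm dissipative}\,.
\end{align}
The dissipative term is the one evaluated in Ref.~\cite{ACGTV}. Three further effects enter
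at the same loop order. The first is the static term. The second is the correction of order
$h^2$ to $\langle\eta\eta\rangle$ in Eq.~\eqref{eq:force}. The third is the $z$-dependence of
the masses. This is not obviously negligible at large $\gamma_w$, because a particle of
energy $E$ exchanges a momentum of order $(k_\perp^2+m^2)/E$ with the wall, which remains
sensitive to $m^2$ however large $E$ is.

Nor can the dissipative term be replaced by the local damping term of Ref.~\cite{ACGTV},
whose coefficient is $\lim_{q\to0}{\rm Im}\,\widetilde\pi(q)/q$. A process
$a\leftrightarrow bc$ with momentum transfer $q$ requires
$2|p^zq|\geq(m_b+m_c)^2-m_a^2$. With quasi-particle propagators and assumption (ii),
${\rm Im}\,\widetilde\pi$ is then Boltzmann suppressed as $\exp(-{\rm const}/|q|)$, and every
coefficient of its gradient expansion is zero. That expansion requires the formation length
$\gamma_wT/m^2$ to be shorter than $L_w$. For ultrarelativistic walls the opposite is true,
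and the non-locality has to be kept.

\section{Complete two-loop equation of motion and frictional pressure}
\label{sec:two}

In this section we take $\gamma_w\to\infty$ at fixed $z$, with all other parameters fixed,
and drop terms that are $\O(\gamma_w^{-1})$ up to logarithms. In practice, one needs
$\gamma_w\gg1$ and $\gamma_wT/L_w$ large compared with $T^2$ and with all squared masses on
both sides of the wall. A plasma particle has $k\equiv-p^z\simeq E\propto\gamma_w$. Since it
is massive, exceptions to this scaling are exponentially rare. We first compute the only
term that grows with $\gamma_w$, and then estimate all the others.

\subsection{The memory term}
\label{sec:memory}

Take the sunset contribution to $\langle\eta\eta\eta\rangle$ with upstream masses, one
distribution function, and the part $\lambda_{jabc}\,\delta\varphi_j$ of the cubic vertex.
Opening the thermal line leaves the $s$- and $u$-channel vacuum bubbles,
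\begin{align}
\label{eq:sunset}
\widetilde\pi_{ij}(q)&=-\frac12\sum_{a,b,c}\lambda_{iabc}\lambda_{jabc}\int_{\mathbf p,a}f_a\,
\big[B_{bc}(s_+)+B_{bc}(s_-)\big]\,,\qquad s_\pm=m_a^2-q^2\pm2k(q+\i0)\,,\notag\\
B_{bc}(s)&=-\frac1{16\pi^2}\int_0^1\d x\,
\ln\frac{xm_b^2+(1-x)m_c^2-x(1-x)s}{\mu^2}\,.
\end{align}
The masses matter for $q\lesssim m^2/k$, which is where $\widetilde{\delta\varphi}(q)$ has
its pole. However, by assumption (i), $\widetilde{\delta\varphi}$ is analytic in a strip above
the real axis, of height of order $1/L_w$. The bubbles are analytic there too, as long as
$|{\rm Re}\,q|<k$, and larger $q$ are cut off by the profile. We can thus move the $q$
contour to a fixed height inside the strip. On the new contour $s_\pm\simeq\pm2kq$ is
uniformly large, and the masses drop out. Using $\int_0^1\d x\ln[x(1-x)]=-2$ and
$\ln(-2kq)+\ln(2kq)=2\ln(-2\i kq)$, we find
\begin{equation}
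\label{eq:pilog}
\widetilde\pi_{ij}(q)\to\sum_a\frac{N_a}{16\pi^2}\,\lambda_{iabc}\lambda_{jabc}\,
\ln(-\i q\ell_a)\,,\qquad
\ell_a=\frac{2\bar k_a}{\e^2\mu^2}\,,\qquad
\ln\bar k_a=\frac1{N_a}\int_{\mathbf p,a}f_a\ln k\,.
\end{equation}
Note that $\ell_a\propto\gamma_w$. In position space, the logarithm acts on a function $u$
that vanishes upstream as
\begin{equation}
\label{eq:logop}
\ln(-\ell\,\partial_z)\,u(z)=\int_z^\infty\d z'\,u'(z')\,
\ln\frac{\e^{\gamma_E}(z'-z)}{\ell}\,,
\end{equation}
as one verifies for $u=\e^{\i qz}$ with ${\rm Im}\,q>0$. The force at $z$ depends only on
the part of the wall that the plasma has already crossed.

\subsection{The remaining terms, to all orders in the condensate}
\label{sec:rest}

We use the retarded-statistical basis of the closed-time-path formalism~\cite{Chou}. A
medium-dependent term of $\F_i$ at one (two) loops contains one (two) statistical
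propagators $F=F_0+F_T$, where $F_0$ is the vacuum part and $F_T$ is linear in $f$. The
other lines are retarded and form a tree directed towards $z$. All lines are taken in the
full background $\M^2(z)$.

We call a line \emph{fast} if its frequency $\omega$ is large compared with all
$\gamma_w$-independent scales. Thermal lines are fast. For a fast line moving with the plasma,
the wave equation becomes first order in $z$, and
\begin{align}
\label{eq:fast}
\begin{Bmatrix}G_R\\F_0\end{Bmatrix}(\omega,k_\perp;z,z')
&\simeq\begin{Bmatrix}\i\,\theta(z'-z)/(2\omega)\\1/(4|\omega|)\end{Bmatrix}
\e^{\i(\omega-k_\perp^2/2\omega)(z'-z)}\,U_\omega(z,z')\,,\notag\\
U_\omega(z,z')&={\rm P}\exp\left[-\frac{\i}{2\omega}\int_z^{z'}\d y\,\M^2(y)\right].
\end{align}
The omitted counter-propagating and wide-angle waves oscillate against the phase of the
incoming particle, and matter only at separations of order $1/E$. Only the logarithmically
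divergent bubble is sensitive to such separations, and we have treated it covariantly in
Section~\ref{sec:memory}.

Two properties of Eq.~\eqref{eq:fast} control all estimates. First, a fast retarded line
only receives signals from upstream, where $\delta\varphi$ decays within a few $L_w$. If it
starts at a vertex proportional to $\delta\varphi$, the integral over that vertex has a
finite range and cannot compensate the factor $1/\omega$. Second, $U_\omega$ is unitary. Let
$U^s_\omega$ be its value for the upstream masses, and let
$W_\omega(z)=\lim_{Z\to\infty}U_\omega(z,Z)U^s_\omega(z,Z)^{-1}$. Duhamel's formula gives
\begin{equation}
\label{eq:W}
U_\omega(z,z')=W_\omega(z)\,U^s_\omega(z,z')\,W_\omega(z')^{-1},\qquad
\|W_\omega(z)-1\|\leq\frac1{2|\omega|}\int_z^\infty\d y\,\|\M^2(y)-\M^2(\infty)\|\,.
\end{equation}
No expansion in the condensate is involved. The bound grows linearly downstream, which is
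harmless because Eq.~\eqref{eq:Pdef} weights $\F_i$ with $\varphi_i'$.

Setting $W=1$ and replacing all internal cubic vertices by $h(\varphi_s)$ gives the diagrams
of the homogeneous upstream phase. Their integrals over vertices far upstream converge by
oscillation, owing to assumption (ii). We denote the medium-dependent parts of
$\langle\eta_a\eta_b\rangle$ and $\langle\eta_a\eta_b\eta_c\rangle$ in that phase by $C_{ab}$
and $C_{abc}$. These are minimally subtracted equilibrium quantities, independent of $z$ and
$\gamma_w$. There are four classes of diagrams to compare with them.

\paragraph{(a) All statistical lines thermal.}
This class contains the one-loop term and all two-loop terms quadratic in $f$. The momentum
integrals converge because of the distribution functions. A departure from the upstream
value needs either a factor $W-1$ or a vertex inside the wall at the start of a retarded
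line. Each costs a factor $1/\gamma_w$ on a fast line. A retarded line with frequency
$E_1-E_2$ fails to be fast only in a fraction $\O(1/\gamma_w)$ of phase space, and the
approach to that region adds a logarithm. These terms therefore contribute only to $C_{ab}$
and $C_{abc}$. In particular, $F_{T,ab}(z,z)\to2N_a\delta_{ab}$.

\paragraph{(b) The figure-eight with one vacuum loop.}
If $z$ lies on the vacuum loop, the thermal loop is a mass insertion. By (a) it equals
$m_T^2$, and it cancels against the vertex $-m_T^2$. If $z$ lies on the thermal loop, the
vacuum loop is a static, $\gamma_w$-independent addition to $\M^2(z)$. Its upstream value
contributes to $C_{ab}$, and the remainder is suppressed by Eq.~\eqref{eq:W}.

\paragraph{(c) The sunset with a vacuum loop of two fast lines.}
We set $p_\perp=0$ by a boost along the wall and give the two lines frequencies $xE$ and
$(1-x)E$. The retarded bubble is $G_RF_0+F_0G_R$. By Eq.~\eqref{eq:fast}, its two terms
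cancel unless $0<x<1$. With $r=z'-z$, the transverse integral is
\begin{equation}
\int\frac{\d^2k_\perp}{(2\pi)^2}\exp\left[-\frac{\i k_\perp^2r}{2x(1-x)E}\right]
=\frac{x(1-x)E}{2\pi\i\,r}\,.
\end{equation}
After removing the phase $\e^{\i Er}$, the bubble for $r\neq0$ becomes
\begin{equation}
\label{eq:bubble}
B(z,z')=\frac{\theta(r)}{16\pi^2\,r}\int_0^1\d x\;U_{xE}(z,z')\otimes U_{(1-x)E}(z,z')\,.
\end{equation}
The transverse integral has returned one power of $E$, and this is why the sunset is not
suppressed. There are three possible positions of $z$.

If $z$ is a vertex of the sunset, setting $W=1$ gives the memory term and a contribution to
$C_{abc}$. By Eq.~\eqref{eq:W}, the error is of order
$\int_0^1\d x\min\{1,{\rm const}/[x(1-x)E]\}=\O(\gamma_w^{-1}\ln\gamma_w)$, times at most one
logarithm from the $r$ integral. The error has no singularity at $r=0$, where $U=U^s=1$.

If $z$ lies on the thermal line, the bubble acts on the incoming particle as a self-energy
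of size $\O(\ln\gamma_w)$. Its departure from the upstream value begins at the wall and
reaches $z$ through another fast retarded line. It is therefore suppressed by $1/\gamma_w$.

If $z$ lies on a vacuum line, that line is split in two, which brings a further factor
$1/(xE)$. The assignments of retarded and statistical lines combine into the squared
splitting amplitude, and the contribution is a constant multiple of
\begin{equation}
\label{eq:c3}
\int_{\mathbf p}f\int_0^1\frac{\d x}{xE}\int_z^\infty\d z_1\d z_2\,
\frac{A(z_1)A^\dagger(z_2)}{z_1-z_2-\i0}\,,
\end{equation}
where $A$ is the vertex $h$ multiplied by unitary matrices $U$. If $h(\varphi_s)=0$,
Plancherel's theorem bounds the double integral by a constant times
$\int_z^\infty\d y\,\|h\|^2$, uniformly in $x$ and $E$. Otherwise we subtract the upstream
term, which belongs to $C_{ab}$. What remains has either a factor $W(z)-1$ or a vertex inside
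the wall, and the integral over the other vertex gives at most a logarithm. The $x$ integral
gives one more logarithm, so that the remainder is $\O(\gamma_w^{-1}\ln^2\gamma_w)$.

\paragraph{(d) The sunset with one slow vacuum line.}
This is the endpoint of (c), where $xE$ is of the order of the masses or of $1/L_w$. The slow
propagator and the range of its frequency do not depend on $\gamma_w$, and the integrals along
the particle trajectory converge because the line is massive. The other line of the loop is
still fast and supplies a factor $1/E$. This region is $\O(1/\gamma_w)$, and it cuts off the
$x$ integral in Eq.~\eqref{eq:c3}.

\subsection{Equation of motion and pressure}

The terms without any distribution function derive from the static vacuum energy per unit
area, $\mathcal E_{\rm vac}[\varphi]$. We define it to include the tree-level potential and the
one- and two-loop vacuum diagrams with mass matrix~\eqref{eq:mass}. Adding the results of the
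last two subsections, we arrive at
\begin{equation}
\label{eq:eom}
\boxed{\begin{aligned}
&-\varphi_i''+\frac{\delta\mathcal E_{\rm vac}}{\delta\varphi_i(z)}
+\frac12h_{iab}(\varphi)\,C_{ab}+\frac16\lambda_{iabc}\,C_{abc}\\
&\qquad+\sum_a\frac{N_a}{16\pi^2}\,\lambda_{iabc}\lambda_{jabc}
\int_z^\infty\d z'\,\varphi_j'(z')\,\ln\frac{\e^{\gamma_E}(z'-z)}{\ell_a}=0\,.
\end{aligned}}
\end{equation}
No transport equation remains to be solved. If $h(\varphi_s)=0$, as in a symmetric phase,
then $C_{abc}=0$, and $C_{ab}=2N_a\delta_{ab}$ with the upstream mass matrix corrected by the
vacuum tadpole $\sum_c\lambda_{abcc}\,m_c^2[\ln(m_c^2/\mu^2)-1]/32\pi^2$.

By translation invariance, $\mathcal E_{\rm vac}$ contributes to Eq.~\eqref{eq:Pdef} only through
its density in the two homogeneous phases. This density, $V_{\rm vac}$, is the usual two-loop
effective potential~\cite{Martin} with $V_{ab}$ replaced by $V_{ab}+m^2_{T,ab}$. Symmetrising
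the memory term in $z$ and $z'$, we obtain
\begin{subequations}
\label{eq:Pnet}
\begin{align}
\P_{\rm net}&=\mathcal U(\varphi_s)-\mathcal U(\varphi_b)-\P_{\rm mem}\,,\\
\mathcal U(\varphi)&=V_{\rm vac}(\varphi)+\frac12V_{ab}(\varphi)\,C_{ab}
+\frac16h_{abc}(\varphi)\,C_{abc}\,,\\
\P_{\rm mem}&=\sum_a\frac{N_a}{32\pi^2}\int\d z\,\d z'\;h'_{abc}(z)\,h'_{abc}(z')\,
\ln\frac{\e^{-\gamma_E}\ell_a}{|z-z'|}\,,
\end{align}
\end{subequations}
where $h'=\d h/\d z$. The wall accelerates as long as $\P_{\rm net}>0$. The function
$\mathcal U$ is the two-loop version of the mean-field potential of Ref.~\cite{BM1}. The masses
inside the bubble enter only through $\mathcal U$, and the shape of the wall only through
$\P_{\rm mem}$.

As a check, consider the $\mu$-dependence of the terms $\Delta\varphi_i\Delta\varphi_jN_a$.
The term $\frac12V_{ab}C_{ab}$ runs with
\begin{equation}
\label{eq:beta}
\frac{\d\lambda_{ijaa}}{\d\ln\mu^2}=\frac1{32\pi^2}
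\big(\lambda_{ijbc}\lambda_{bcaa}+2\lambda_{iabc}\lambda_{jabc}\big)\,.
\end{equation}
The first term is cancelled by $-{\rm tr}\,\M^4\ln\mu^2/64\pi^2$ in $V_{\rm vac}$, and the
second by $\ell_a\propto\mu^{-2}$ in $\P_{\rm mem}$.

For the profile $\delta\varphi=\frac12\Delta\varphi\,[1-\tanh(z/L_w)]$ and $m_a\ll T$,
Appendix~\ref{app:int} gives
\begin{equation}
\label{eq:Ptanh}
\P_{\rm mem}=\frac{T^2}{768\pi^2}\sum_{a,b,c}(\Delta h_{abc})^2\,
\ln\frac{c_0\,\gamma_wT}{2\pi L_w\mu^2}\,,\qquad
c_0=8\,\e^{-1-\gamma_E+\zeta'(2)/\zeta(2)}\approx0.9345\,,
\end{equation}
where $\Delta h=h(\varphi_b)-h(\varphi_s)$ and $a$ runs over the species in the plasma. Only the
\emph{upstream} masses of these species have to be small here.

\subsection{Comparison with the known processes}

The model of Ref.~\cite{ACGTV} has
$V\supset\lambda_\phi\Phi^4/4!+g\Phi^2\chi^2/4+\lambda_\chi\chi^4/4!$, with $\varphi_s=0$ and
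$\varphi_b=v_b$. The sum in Eq.~\eqref{eq:Ptanh} is $(\lambda_\phi^2+3g^2)v_b^2$ if both species
are light, and $(\lambda_\phi^2+g^2)v_b^2$ if $\chi$ is heavy. By Eq.~\eqref{eq:split}, the
dissipative friction of an individual process is its share of $\P_{\rm mem}$ minus its static
term.

\paragraph{Pair production.}
For heavy $\chi$, Eq.~\eqref{eq:sunset} gives
$\widetilde\pi(0)=g^2N_\phi\ln(m_\chi^2/\mu^2)/16\pi^2$. Hence
\begin{equation}
\P_{\phi\to\chi\chi}=\frac{g^2v_b^2T^2}{768\pi^2}\,
\ln\frac{c_0\,\gamma_wT}{2\pi L_wm_\chi^2}\,.
\end{equation}
This determines the constant that was fitted in Eq.~\eqref{eq:old}, and explains why the
value $1$ describes the numerical results of Ref.~\cite{ACGTV} well.

\paragraph{Splitting and merging of light particles.}
For $\phi\leftrightarrow\phi\phi$ with a constant mass $m\ll T$, the static term is the
renormalised thermal sunset~\cite{Parwani,AE},
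\begin{equation}
\widetilde\pi(0)=-\frac{\lambda_\phi^2T^2}{384\pi^2}
\left[\ln\frac{\mu^2T^2}{m^4}+2-c_H\right],\qquad
c_H=\ln\frac{81}{4}+2\gamma_E-\frac{2\zeta'(2)}{\zeta(2)}\approx5.3025\,.
\end{equation}
The phase-space integral of Ref.~\cite{ACGTV}, with its Bose factors and inverse process,
therefore tends to
\begin{equation}
\P_{\phi\phi\phi}=\frac{\lambda_\phi^2v_b^2T^2}{768\pi^2}
\left[\ln\frac{c_0\,\gamma_wT^3}{2\pi L_wm^4}+2-c_H\right].
\end{equation}
Its logarithmic sensitivity to $m$ cancels against the static term in the total pressure.
Adding $\P_{\phi\phi\phi}$ alone to Eq.~\eqref{eq:BM} would thus be incorrect at this order.

\paragraph{Mixing.}
A similar cancellation occurs at one loop for a term $\kappa\varphi\chi s$, with $s$ light and
$\chi$ heavy. Since $V_{ss}$ does not change across the wall, the total friction from this term
tends to zero. The static self-energy is
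$\widetilde\pi(0)=-2\kappa^2N_s/(m_\chi^2-m_s^2)$, so at order $\kappa^2$ the dissipative part
is $\kappa^2v_b^2N_s/(m_\chi^2-m_s^2)$. This is half the value given in Ref.~\cite{ACGTV}. It
agrees with the product of the particle flux, the conversion probability
$\kappa^2v_b^2/(m_\chi^2-m_s^2)^2$ and the momentum transfer $(m_\chi^2-m_s^2)/2E$.

\section{Friction at all loop orders in the leading-logarithmic limit}
\label{sec:LL}

We now regard the masses, $T$ and $1/L_w$ as being of a common order $m$, and define
\begin{equation}
t_0=\ln m^2\,,\qquad\tau_w=\ln\mu_w^2\equiv\ln\frac{\gamma_wT}{L_w}\,,\qquad Y=\tau_w-t_0\,.
\end{equation}
We take $\lambda\to0$ at fixed $\lambda Y$, with $\mu_w$ below any Landau pole. The leading
logarithms are the terms $(\lambda Y)^l\,\P_{\rm BM}$.

\subsection{Reduction to a forward amplitude}

One loop of each diagram is the thermal phase-space integral. To reach $(\lambda Y)^l$, each
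of the other $l$ loops must supply a logarithm. A loop that carries an additional insertion
of the condensate or an additional distribution function is convergent, is dominated by
virtualities of order $m^2$, and loses its logarithm. Equation~\eqref{eq:eom} displays this
at two loops, where the non-linear dependence on $\varphi$ and $f$ is free of $\ln\gamma_w$.
The leading logarithms thus lie in the part of $\F_i$ that is linear in both $\delta\varphi$
and $f$. This part is the thermal average of a vacuum forward amplitude~\cite{Barton,CH},
\begin{equation}
\widetilde\pi_{ij}(q)=\sum_a\int_{\mathbf p,a}f_a\,\mathcal A_{ij,aa}(p,q)\,,\qquad
\mathcal A_{ij,kl}=\lambda_{ijkl}+\dots\,,
\end{equation}
in which the legs $i,j$ carry the wall momentum. For $q>0$, we write its absorptive part at
$s=2kq=\e^\tau$ as
\begin{equation}
-2\,{\rm Im}\,\mathcal A_{ij,kl}=16\pi^3\,\sigma_{ij,kl}(\tau;t_0)\,.
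\end{equation}
The second argument of $\sigma$ is the logarithm of the infrared cutoff on virtualities. We
symmetrise in $kl$ and regard $\sigma$ as a matrix on symmetric index pairs.

In Eq.~\eqref{eq:split}, the dissipative integral starts at the threshold $s\sim m^2$ and is
cut off at $q\sim1/L_w$. In between, $\widetilde{\varphi'}\simeq-\Delta\varphi$. The static term
has no large logarithm if we choose $\mu=m$. Therefore
\begin{equation}
\label{eq:PLL}
\P_{\rm friction}=\sum_aN_a\left[V_{aa}(\varphi_b)-V_{aa}(\varphi_s)
+8\pi^2\,\Delta\varphi_i\Delta\varphi_j\int_{t_0}^{\tau_w}\d\tau\,
\sigma_{ij,aa}(\tau;t_0)\right],
\end{equation}
where $V$ is renormalised at $\mu=m$. The first two terms are $\P_{\rm BM}$.

\subsection{Evolution equation}

The absorptive part is a sum of ladders~\cite{ASF}. Their rungs are two-particle irreducible
in the $t$ channel, and neighbouring rungs are joined by two propagators of equal momentum.
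We use the standard result that such irreducible kernels have no mass
singularities~\cite{Mueller,EGMPR}, so that their only large logarithms are those of the
renormalisation group. A rung of squared invariant mass $\e^\tau$ is then given by its
lowest-order value, with couplings evaluated at that scale. This value is the cut bubble,
$\frac12\lambda_{ikbc}\lambda_{jlbc}/8\pi$. With
$\Lambda_{ij,kl}(\tau)=\lambda_{ijkl}(\mu^2=\e^\tau)/16\pi^2$, a single rung contributes to
$\sigma$ the matrix
\begin{equation}
\label{eq:K}
K_{ij,kl}(\tau)=\frac12\big(\Lambda_{ik,bc}\Lambda_{jl,bc}+\Lambda_{il,bc}\Lambda_{jk,bc}\big)\,.
\end{equation}
In the same notation, the one-loop renormalisation group equation reads
\begin{equation}
\label{eq:RG}
\Lambda'(\tau)=K(\tau)+\tfrac12\Lambda(\tau)^2\,.
\end{equation}
Corrections to the propagators start at order $\lambda^2$ with a single logarithm and can be
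dropped.

For a ladder with at least two rungs, we follow Ref.~\cite{KL} and single out the pair of
propagators with the smallest virtuality, $u=-k_1^2=\e^{t'}$. The two parts on either side of
it are again ladders. Their external legs are effectively on shell and their infrared cutoff is
$u$, so each sums to $\sigma(\,\cdot\,;t')$.

Treat $p$ and $q$ as light-like and write $k_1=xp-yq+k_\perp$. In the logarithmic region
$x,y\ll1$, the two parts have squared invariant masses $s_1=ys$ and $s_2=xs$, and
$u=xys+k_\perp^2$. Hence
\begin{equation}
\d^4k_1=\frac{\pi}{2s}\,\d s_1\,\d s_2\,\d u\;\theta(su-s_1s_2)\,.
\end{equation}
The contribution of these ladders to $\sigma$ is
\begin{equation}
16\pi^3\int\frac{\d^4k_1}{(2\pi)^4}\,\frac{\sigma\,\sigma}{u^2}
=\frac12\int\frac{\d u}{u}\int\frac{\d s_1}{s_1}\int^{su/s_1}\frac{s_1\,\d s_2}{su}\,
\sigma(\ln s_1;t')\,\sigma(\ln s_2;t')\,.
\end{equation}
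Because $\sigma$ varies only logarithmically, the last integral sets $s_2=su/s_1$ with unit
weight. The conditions $s_1,s_2>u$ fix the remaining limits, and we obtain
\begin{equation}
\label{eq:evol}
\boxed{\;\sigma(\tau;t)=K(\tau)+\frac12\int_t^\tau\d t'\int_{t'}^\tau\d\tau_1\,
\sigma(\tau_1;t')\,\sigma(\tau+t'-\tau_1;t')\,.\;}
\end{equation}

The first term, at fixed coupling, reproduces the logarithm in Eq.~\eqref{eq:Ptanh}. The second
describes the production of two or more pairs, so the resummation is not just a change of scale
in the couplings. In Appendix~\ref{app:sol} we check Eq.~\eqref{eq:evol} against the known Regge
trajectory of the Wilson--Fisher theory. For the model of Ref.~\cite{ACGTV} with light $\chi$,
the equation closes on the pairs $(\phi\phi,\chi\chi)$, with
\begin{equation}
\Lambda=\frac1{16\pi^2}\begin{pmatrix}\lambda_\phi&g\\g&\lambda_\chi\end{pmatrix},\qquad
K=\frac1{(16\pi^2)^2}\begin{pmatrix}\lambda_\phi^2+g^2&2g^2\\2g^2&\lambda_\chi^2+g^2\end{pmatrix}.
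\end{equation}

\subsection{A bound on the friction}

Suppose that all $\lambda_{ijkl}$ are non-negative at $\mu=m$. By Eq.~\eqref{eq:RG}, all entries
of $\Lambda$ and $\Lambda'$ then stay non-negative at higher scales. We claim that, entry by entry,
\begin{equation}
\label{eq:sbound}
K(\tau)\leq\sigma(\tau;t)\leq\Lambda'(\tau)\,.
\end{equation}
To see this, solve Eq.~\eqref{eq:evol} by iteration, starting from $\sigma=K\leq\Lambda'$. The
iterates increase. In the variables $\tau_1$ and $\tau_2=\tau+t'-\tau_1$, the integration region
is a triangle inside the square $[t,\tau]^2$. If one iterate is bounded by $\Lambda'$, the next is
therefore bounded by
\begin{equation}
K(\tau)+\tfrac12\big[\Lambda(\tau)-\Lambda(t)\big]^2\leq K(\tau)+\tfrac12\Lambda(\tau)^2=\Lambda'(\tau)\,.
\end{equation}
The iteration converges monotonically, and its limit satisfies Eq.~\eqref{eq:sbound}.

The part of $\P_{\rm BM}$ that is quadratic in $\Delta\varphi$ equals
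$8\pi^2\Delta\varphi_i\Delta\varphi_j\sum_aN_a\Lambda_{ij,aa}$. Let $\P_{\rm BM}(\mu)$ denote the
leading-order pressure with this part evaluated at the scale $\mu$. For $\Delta\varphi_i\geq0$,
inserting Eq.~\eqref{eq:sbound} into Eq.~\eqref{eq:PLL} gives
\begin{equation}
\label{eq:Pbound}
\P_{\rm BM}(m)\leq\P_{\rm friction}\leq\P_{\rm BM}(\mu_w)\,,\qquad\mu_w^2=\frac{\gamma_wT}{L_w}\,.
\end{equation}
For couplings of either sign, the same iteration bounds $|\sigma|$ by the solution of
Eq.~\eqref{eq:RG} that starts from $|\lambda_{ijkl}|$. The leading logarithms can therefore
increase the friction only as much as the couplings themselves grow.

\subsection{Solution for the $O(n)$ model}

Let the quartic term be $\lambda(\Phi_i\Phi_i)^2/4!$, with an $O(n)$-symmetric upstream phase.
For $n=1$, any $\varphi_s$ and a cubic term are also allowed. Define
\begin{equation}
\alpha=\frac{n+2}{n+8}\,,\qquad
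\xi=\frac{(n+8)\,\lambda(m)\,Y}{96\pi^2}=1-\frac{\lambda(m)}{\lambda(\mu_w)}\,.
\end{equation}
As shown in Appendix~\ref{app:sol}, the part of $\P_{\rm BM}$ quadratic in $\Delta\varphi$ is then
multiplied by
\begin{equation}
\label{eq:R}
R(\xi)=\sum_{l\geq0}\frac{c_l^{\,R}}{l!}\,\xi^l\,,\qquad
\sum_{l\geq0}c_l^{\,R}\,w^l=\frac{{}_2F_0(1+\alpha,1-\alpha;;w)}{{}_2F_0(\alpha,1-\alpha;;w)}\,.
\end{equation}
The second equation is an identity of formal power series. The series for $R$ has positive
coefficients, and Eq.~\eqref{eq:sbound} shows that it converges for $0\leq\xi<1$, with
\begin{equation}
\label{eq:Rbound}
1+\frac{(1-\alpha)\,\xi}{1-\xi}\leq R(\xi)\leq\frac1{1-\xi}\,.
\end{equation}
For a single field,
\begin{equation}
R(\xi)=1+\frac23\,\xi+\frac23\,\xi^2+\frac{56}{81}\,\xi^3+\frac{58}{81}\,\xi^4+\dots\,.
\end{equation}
For example, $\lambda=1$ and $Y=30$ give $\xi\approx0.285$ and $R\approx1.27$, whereas the single
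logarithm gives $1.19$.

Finally, consider a profile with $h(\varphi_s)=0$ and $\Delta V=\rho\,\P_{\rm BM}$, where
$\rho>1$. At leading order, this wall would run away. After resummation the forces balance at
$R(\xi)=\rho$, and Eq.~\eqref{eq:Rbound} places this point in the range
\begin{equation}
\frac{\rho-1}{\rho}\;\leq\;\frac{(n+8)\,\lambda(m)}{96\pi^2}\,
\ln\frac{\gamma_wT}{L_wm^2}\;\leq\;\frac{\rho-1}{\rho-\alpha}\,.
\end{equation}
The terminal Lorentz factor is exponentially large in $1/\lambda$. If the bubbles collide before
the lower end of this range is reached, the wall accelerates throughout the transition.

\section{Discussions and conclusion}
\label{sec:conc}

We have completed the calculation of the two-loop friction on an ultrarelativistic bubble wall in
scalar theories. The non-local term identified in Ref.~\cite{ACGTV} and all other terms of the same
order reduce to Eq.~\eqref{eq:eom}. This equation contains a vacuum functional, equilibrium
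correlators of the upstream phase, and a single memory kernel. It is much simpler than its
individual dissipative contributions, because their dependence on thresholds and Bose factors
cancels against static terms. Equation~\eqref{eq:Pnet} is the resulting two-loop extension of the
B\"odeker--Moore criterion.

We have also summed the leading logarithms of $\gamma_w$. They follow from the growth of a forward
amplitude with the squared energy $\gamma_wT/L_w$ available in a collision with the wall. For
non-negative couplings, a wall whose driving pressure exceeds $\P_{\rm BM}$ by some factor cannot
be stopped by these logarithms before at least one coupling has grown by that factor.

Reference~\cite{RZ} reports a friction linear in $\gamma_w$ from $2\to2$ scattering in a scalar
theory. That contribution is quadratic in the distribution functions and starts at three loops,
and we have not recomputed it. By Eq.~\eqref{eq:split}, however, linear growth at second order in
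the condensate requires ${\rm Im}\,\widetilde\pi\propto kq$, that is, a constant cross section. The
cross section found here falls as $1/s$ up to logarithms, and the power counting of
Section~\ref{sec:LL} gives no indication of such growth.

Our results are restricted to ultrarelativistic walls with a prescribed profile, and to scalar
interactions. Yukawa and gauge vertices bring momentum factors into the numerators and change the
estimates of Section~\ref{sec:rest}. For gauge bosons, the slow region (d) is known to
dominate~\cite{BM2}. Extending the calculation to these interactions, and solving
Eq.~\eqref{eq:eom} for the profile, remain open problems.

\appendix

\section{Averages over the plasma and the wall}
\label{app:int}

For $m_a\ll T$ and $\gamma_w\gg1$, we have $k=\gamma_wp\,(1-\cos\theta)$ in terms of plasma-frame
variables. The weight in Eq.~\eqref{eq:pilog} is isotropic and proportional to
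$p\,\d p/(\e^{p/T}-1)$. The two averages are
\begin{equation}
\langle\ln(1-\cos\theta)\rangle=\ln2-1\,,\qquad
\Big\langle\ln\frac pT\Big\rangle=\frac{\d}{\d s}\ln[\Gamma(s)\zeta(s)]\Big|_{s=2}
=1-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}\,,
\end{equation}
so that $\bar k=2\gamma_wT\,\e^{-\gamma_E+\zeta'(2)/\zeta(2)}$.

For a profile $\delta\varphi=\Delta\varphi\,w(z)$, the double integral in Eq.~\eqref{eq:Pnet} equals
$(\Delta h_{abc})^2\ln(\ell_a/L_{\rm eff})$, where
\begin{equation}
\ln L_{\rm eff}=\gamma_E+\int\d z\,\d z'\,w'(z)\,w'(z')\ln|z-z'|\,.
\end{equation}
As $q_0\to0$, $\int_{q_0}^\infty\d q\,\cos(qr)/q\to-\gamma_E-\ln(q_0|r|)$, and hence
$\int_{q_0}^\infty\d q\,|\widetilde{w'}(q)|^2/q\to-\ln(q_0L_{\rm eff})$. For the tanh wall,
$|\widetilde{w'}|=y/\sinh y$ with $y=\pi L_wq/2$, and
\begin{equation}
\int_{y_0}^\infty\frac{y\,\d y}{\sinh^2y}\to1-\ln(2y_0)\,.
\end{equation}
Thus $L_{\rm eff}=\pi L_w/\e$. Combining this with $\bar k$ gives Eq.~\eqref{eq:Ptanh}.

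\section{Solution and check of the evolution equation}
\label{app:sol}

\subsection{The $O(n)$ model}

Only the singlet channel enters Eq.~\eqref{eq:PLL}. Let $D(t)=96\pi^2/[(n+8)\lambda(t)]$, which
satisfies $D'=-1$. The singlet eigenvalues are $\Lambda=2\alpha/D$ and
$K=2\alpha(1-\alpha)/D^2$. Regard $\sigma$ as a function of $D$ and $y=\tau-t$. Differentiating
Eq.~\eqref{eq:evol} with respect to $t$ at fixed $\tau$ gives
\begin{equation}
(\partial_D+\partial_y)\,\sigma(y,D)=\frac12\int_0^y\d y'\,\sigma(y',D)\,\sigma(y-y',D)\,,\qquad
\sigma(0,D)=K\,.
\end{equation}
We insert
\begin{equation}
\sigma=\frac{2\alpha}{D^2}\,R'\Big(\frac yD\Big)
=2\alpha\sum_{l\geq1}\frac{c_l^{\,R}\,y^{l-1}}{(l-1)!\,D^{l+1}}\,,
\end{equation}
for which $\Lambda+\int_0^Y\d y\,\sigma=\Lambda\,R(Y/D)$ with $c_0^{\,R}=1$. Comparing powers of
$y$ yields
\begin{equation}
c_1^{\,R}=1-\alpha\,,\qquad
c_{l+1}^{\,R}=(l+1)\,c_l^{\,R}+\alpha\sum_{j=1}^{l-1}c_j^{\,R}\,c_{l-j}^{\,R}\qquad(l\geq1)\,.
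\end{equation}
The formal series $Z(w)=\sum_{l\geq1}c_l^{\,R}w^l$ therefore obeys
$Z=(1-\alpha)w+w(wZ)'+\alpha wZ^2$. The substitution $\alpha Z=wu'/u$ makes this equation linear,
\begin{equation}
u'=\alpha(1-\alpha)\,u+2w\,u'+w^2u''\,.
\end{equation}
Its power-series solution is
$u=\sum_l(\alpha)_l(1-\alpha)_l\,w^l/l!={}_2F_0(\alpha,1-\alpha;;w)$. Since
$u+wu'/\alpha={}_2F_0(1+\alpha,1-\alpha;;w)$, the series $1+Z$ is the ratio in Eq.~\eqref{eq:R}.

\subsection{The Wilson--Fisher fixed point}

Take one field in $d=4-\epsilon$ at the fixed point $\Lambda_*=\epsilon/3$. By dimensional
analysis, the rung becomes $K=\Lambda_*^2\,\e^{\epsilon\tau/2}$, and the $t'$ integral in
Eq.~\eqref{eq:evol} acquires a factor $\e^{-\epsilon t'/2}$. Write
$\sigma=\e^{\epsilon t/2}\,\hat\sigma(\tau-t)$ and
$G(J)=\int_0^\infty\d y\,\e^{-Jy}\,\hat\sigma(y)$. The evolution equation becomes
$(J-\epsilon/2)\,G=\Lambda_*^2+G^2/2$, with the solution
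\begin{equation}
G=J-\frac\epsilon2-\sqrt{J^2-J\epsilon+\frac{\epsilon^2}{36}}\,.
\end{equation}
The expression under the root agrees, at leading order for $J\sim\epsilon$, with the leading Regge
trajectory $\nu^2(J)$ in Eq.~(2.27) of Ref.~\cite{CKKMS}. There it was obtained independently, from
the anomalous dimensions of twist-two operators. The agreement tests the product of the rung $K$ and
the coefficient $1/2$ in Eq.~\eqref{eq:evol}.

\begin{thebibliography}{99}

\bibitem{Witten} E.~Witten, Phys.\ Rev.\ D {\bf 30} (1984) 272.

\bibitem{KRS} V.~A.~Kuzmin, V.~A.~Rubakov and M.~E.~Shaposhnikov, Phys.\ Lett.\ B {\bf 155} (1985) 36.

\bibitem{BM1} D.~B\"odeker and G.~D.~Moore, ``Can electroweak bubble walls run away?,''
JCAP {\bf 05} (2009) 009, arXiv:0903.4099.

\bibitem{BM2} D.~B\"odeker and G.~D.~Moore, ``Electroweak bubble wall speed limit,''
JCAP {\bf 05} (2017) 025, arXiv:1703.08215.

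\bibitem{GJS} Y.~Gouttenoire, R.~Jinno and F.~Sala, ``Friction pressure on relativistic bubble walls,''
JHEP {\bf 05} (2022) 004, arXiv:2112.07686.

\bibitem{ABPV} A.~Azatov, G.~Barni, R.~Petrossian-Byrne and M.~Vanvlasselaer, ``Quantisation across
bubble walls and friction,'' JHEP {\bf 05} (2024) 294, arXiv:2310.06972.

\bibitem{CT} C.-W.~Chiang and V.~Q.~Tran, ``Superheavy gravitational dark matter from runaway bubble
collisions,'' arXiv:2611.30113.

\bibitem{AV} A.~Azatov and M.~Vanvlasselaer, ``Bubble wall velocity: heavy physics effects,''
JCAP {\bf 01} (2021) 058, arXiv:2010.02590.

\bibitem{Ai} W.-Y.~Ai, ``Logarithmically divergent friction on ultrarelativistic bubble walls,''
JCAP {\bf 10} (2023) 052, arXiv:2308.10679.

\bibitem{ACGTV} W.-Y.~Ai, M.~Carosi, B.~Garbrecht, C.~Tamarit and M.~Vanvlasselaer, ``Bubble wall
dynamics from nonequilibrium quantum field theory,'' arXiv:2504.13725.

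\bibitem{MP} G.~D.~Moore and T.~Prokopec, Phys.\ Rev.\ D {\bf 52} (1995) 7182, arXiv:hep-ph/9506475.

\bibitem{RZ} M.~J.~Ramsey-Musolf and J.~Zhu, ``Bubble wall velocity from Kadanoff-Baym equations:
fluid dynamics and microscopic interactions,'' arXiv:2504.13724.

\bibitem{Barton} G.~Barton, Annals Phys.\ {\bf 200} (1990) 271.

\bibitem{CH} S.~Caron-Huot, ``Asymptotics of thermal spectral functions,''
Phys.\ Rev.\ D {\bf 79} (2009) 125009, arXiv:0903.3958.

\bibitem{Zakharov} B.~G.~Zakharov, JETP Lett.\ {\bf 63} (1996) 952, arXiv:hep-ph/9607440.

\bibitem{KL} R.~Kirschner and L.~N.~Lipatov, Nucl.\ Phys.\ B {\bf 213} (1983) 122.

\bibitem{Sawyer} R.~F.~Sawyer, Phys.\ Rev.\ {\bf 131} (1963) 1384.

\bibitem{NR} S.~Nussinov and J.~Rosner, ``Absorptive parts and the Bethe-Salpeter equation for forward
scattering,'' J.\ Math.\ Phys.\ {\bf 7} (1966) 1670.

\bibitem{Lovelace} C.~Lovelace, Nucl.\ Phys.\ B {\bf 95} (1975) 12.

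\bibitem{Chou} K.-C.~Chou, Z.-B.~Su, B.-L.~Hao and L.~Yu, Phys.\ Rept.\ {\bf 118} (1985) 1.

\bibitem{Martin} S.~P.~Martin, Phys.\ Rev.\ D {\bf 65} (2002) 116003, arXiv:hep-ph/0111209.

\bibitem{Parwani} R.~R.~Parwani, Phys.\ Rev.\ D {\bf 45} (1992) 4695, arXiv:hep-ph/9204216.

\bibitem{AE} P.~Arnold and O.~Espinosa, Phys.\ Rev.\ D {\bf 47} (1993) 3546, arXiv:hep-ph/9212235.

\bibitem{ASF} D.~Amati, A.~Stanghellini and S.~Fubini, Nuovo Cim.\ {\bf 26} (1962) 896.

\bibitem{Mueller} A.~H.~Mueller, Phys.\ Rev.\ D {\bf 18} (1978) 3705.

\bibitem{EGMPR} R.~K.~Ellis, H.~Georgi, M.~Machacek, H.~D.~Politzer and G.~G.~Ross,
Nucl.\ Phys.\ B {\bf 152} (1979) 285.

\bibitem{CKKMS} S.~Caron-Huot, M.~Kolo\u{g}lu, P.~Kravchuk, D.~Meltzer and D.~Simmons-Duffin,
``Detectors in weakly-coupled field theories,'' arXiv:2209.00008.

\end{thebibliography}

\end{document}
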